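\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\myparagraph}[1]{\medskip\noindent{\bf #1.}}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\tower}{\textsc{Tower}}
\newcommand{\tow}{\mathrm{tow}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\good}{\mathit{good}}
\newcommand{\gen}[1]{\langle #1\rangle}

\title{Wildly Ramified Fields Beyond Elementary Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the cost of deciding first-order sentences in valued fields of residue characteristic $p$ when ramification may be infinite. Examples are the maximal abelian extension $\Qp^{ab}$ of the $p$-adic numbers, perfectoid fields, and Hahn fields over finite fields.

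Some of these fields are known to be decidable, and for others decidability is a long-standing question. In either case it was open, as far as we know, whether a decision procedure could run in elementary time.

We give a general negative answer. An infinite field of characteristic $p$ has a \tower-hard theory as soon as it has a finite extension of degree divisible by $p$, and a parallel statement holds for henselian fields of mixed characteristic. It follows that an infinitely ramified Galois extension of $\Qp$ has an elementary decision procedure exactly when it is algebraically closed. It also follows that a henselian valued field with NIP residue field is NIP or \tower-hard.

The proofs build on a construction of iterated power sets that Benedikt and Hrushovski gave for pseudo-finite fields. We replace their trace form by an Artin--Schreier pairing, and show that the construction survives truncation of the valuation ring. This allows it to be carried into characteristic zero.
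\end{abstract}

\maketitle

\section{Introduction}

This paper is about the time needed to decide first-order sentences in a fixed field. Take the field $\Qp$, and a sentence such as ``every element is a sum of four $p^{th}$ powers''. The work of Ax, Kochen and Ershov \cite{ak,ershov} gives an algorithm that settles all such sentences, as Tarski's work does for the real and complex numbers. For the real and complex numbers the cost is known to be \emph{elementary}: it is bounded by a stack of exponentials of fixed height \cite{bpr,heintz}.

Number theory also makes constant use of fields lying far above $\Qp$, such as $\Qp(\zeta_{p^\infty})$, $\Qp(p^{1/p^\infty})$ and $\Qp^{ab}$. The decision problem for such fields was discussed by Macintyre \cite{macintyre}. Kartas \cite{kartas} reduced it to the decision problem for the perfect hulls of $\Fp((t))$ and $\overline{\mathbb{F}}_p((t))$. Jahnke and Kartas \cite{jk} showed that the difficulty is concentrated in the ring $\Oo/p\Oo$, where $\Oo$ is the valuation ring. The \emph{tame} fields, such as the Hahn field $\Fp((t^{\mathbb{Q}}))$, are better understood. Kuhlmann \cite{kuhlmann} proved this field decidable, and Anscombe and Boissonneau \cite{ab} recently obtained elimination results for tame fields with finite residue field.

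These works do not address complexity. The standard lower bounds, which come from addition in the field or in the value group, are at most doubly exponential \cite{fischerrabin}. We know of two earlier sources of non-elementary bounds for tame-looking fields. An imperfect field has a pairing function, and any theory with a pairing function is non-elementary \cite{fr}. And Benedikt and Hrushovski \cite{bh} proved that pseudo-finite fields of positive characteristic are non-elementary. Neither result covers the fields above, which are perfect and have finite or algebraically closed residue fields.

We are left with the question of whether any of these fields can be decided in elementary time, and more generally which henselian fields can. It belongs to a program of Compton and Henson, whose list of open problems \cite{ch} asks for lower bounds on natural theories, including those not known to be decidable. We answer the question for all the fields named above, and reduce the general question to a short list of exceptions.

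\myparagraph{Positive characteristic}
We show that an infinite field of characteristic $p$ has a \tower-hard theory whenever it has a finite extension of degree divisible by $p$. No valuation is assumed, and nothing is assumed about rational points on varieties. One consequence is that the Ax--Kochen--Ershov principle for tame fields cannot be implemented in elementary time.

\myparagraph{Mixed characteristic}
Our main theorem says that a henselian valued field of residue characteristic $p$ is \tower-hard unless it falls into one of three explicit classes. Among infinitely ramified Galois extensions of $\Qp$ this gives a complete classification: the algebraic closure is elementary, and all the others are \tower-hard, even as pure fields.

\myparagraph{Independence and complexity}
The three exceptional classes all occur in the classification of NIP henselian fields by Anscombe and Jahnke \cite{aj}. So whenever a henselian valuation creates the independence property, it also makes the theory non-elementary.

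Our results are lower bounds. We prove no new upper bounds, and we neither assume nor prove that fields such as $\Qp^{ab}$ are decidable.

\myparagraph{Our techniques}
The central idea is taken from \cite{bh}. There a definable bilinear form is used to express the $\Fp$-span of a finite set as a double annihilator. A map $x \mapsto 1/(t-x)$ then makes the span linearly independent, so that the step can be repeated, and each round produces a power set.

Two things stand in the way of using this idea here. Our fields need not come with a definable form with values in $\Fp$, and in characteristic zero there are no nontrivial finite additive subgroups to define. For the first problem we use the pairing $(a,y) \mapsto ay$ with values in $F/\wp(F)$, where $\wp(x)=x^p-x$. We compute annihilators with Ore's adjoint of an additive polynomial \cite{ore}. The same annihilators appear in the proof by Kaplan, Scanlon and Wagner that infinite NIP fields are Artin--Schreier closed \cite{ksw}, and Boissonneau \cite{boissonneau} has used Artin--Schreier formulas to exhibit independence in mixed characteristic. For the second problem we prove a quantitative version of the span computation, which defines finite groups of balls in place of finite groups of points. It is then applied at an infinitesimal scale of a saturated model, where the characteristic is $p$. This use of coarsenings follows \cite{ankuh,jk}.

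\myparagraph{Organization}
Section \ref{sec:def} fixes definitions and recalls the results that we quote. Section \ref{sec:charp} treats fields of positive characteristic, and Section \ref{sec:trunc} treats their truncated valuation rings. Section \ref{sec:mixed} proves the main theorem, and Section \ref{sec:cons} applies it. Open questions are collected in Section \ref{sec:conc}. The appendix recalls the classical argument for pairing functions.

\section{Definitions and prior results} \label{sec:def}

We fix a prime $p$. Fields are structures in the language of rings, and valued fields have an additional predicate for the valuation ring.

Let $\tow(0)=1$ and $\tow(n+1)=2^{\tow(n)}$. A problem is \emph{\tower-hard} if every problem solvable in time $\tow(e(n))$, with $e$ elementary, reduces to it by an elementary many-one reduction \cite{schmitz}. Such a problem has no elementary algorithm.

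\begin{definition}
A class of structures is \emph{hereditarily \tower-hard} if every set of sentences that contains the valid sentences, and is true throughout the class, is \tower-hard.
\end{definition}

We apply terms defined for classes to a single structure in the obvious way.

Let $T_0$ be a one-element set and let $T_{i+1}$ be the power set of $T_i$. Let $\TT_k$ be the structure with sorts $T_0,\ldots,T_k$ and the membership relations between consecutive sorts. All of our reductions start from the following result, which goes back to Meyer and Statman.

\begin{theorem}[\cite{statman,chhm}] \label{thm:statman}
It is \tower-hard to decide, given $k$ in unary and a first-order sentence $\phi$, whether $\TT_k \models \phi$.
\end{theorem}

The definition that we work with is the following.

\begin{definition}
A class $\mathcal{C}$ \emph{carries power sets} if from $k$ one can compute, in elementary time, formulas with parameter variables $\vec s$ that interpret $\TT_k$ in some member of $\mathcal{C}$, for some value of $\vec s$. Each sort is interpreted as a definable set modulo a definable equivalence relation.
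\end{definition}

Suppose that $\mathcal{C}$ carries power sets, and that a single list of formulas interprets each member of $\mathcal{C}$ in $M$, for suitable parameters. Then $M$ carries power sets, by composing interpretations. We use this without comment.

As in \cite{bh}, the parameters do no harm, because their correctness can be checked by a formula.

\begin{proposition} \label{prop:hard}
A class that carries power sets is hereditarily \tower-hard. If $M$ carries power sets and $N \equiv M$, then $N$ carries power sets.
\end{proposition}

\begin{proof}
Let $\good_k(\vec s)$ state that the formulas for $k$ define a structure in the language of $\TT_k$, that its sort $0$ has one element, and that for each $i<k$:
\begin{itemize}
\item elements of sort $i+1$ with the same members are equal;
\item some element of sort $i+1$ has no members;
\item for all $x$ of sort $i$ and $z$ of sort $i+1$, some element of sort $i+1$ has as its members exactly $x$ and the members of $z$.
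\end{itemize}
By induction on $i$, these conditions force sort $i$ to be finite and sort $i+1$ to be its power set. So in any structure, $\good_k(\vec s)$ holds exactly when the formulas interpret $\TT_k$. This gives the second assertion.

Given a sentence $\phi$ about $\TT_k$, let $\phi^*(\vec s)$ be its translation. The sentence $\forall \vec s\, (\good_k(\vec s) \rightarrow \phi^*(\vec s))$ is valid if $\TT_k \models \phi$, and otherwise it fails in some member of the class. Now apply Theorem \ref{thm:statman}.
\end{proof}

\subsection{Some background on fields and valuations}
We refer to \cite{ep} for general valuation theory. For a valued field $(K,v)$ we write $\Oo$, $\mm$, $vK$ and $Kv$ for the valuation ring, its maximal ideal, the value group and the residue field.

\myparagraph{Extensions of degree $p$}
Call a field \emph{$p$-free} if it has no finite extension of degree divisible by $p$. A perfect field that is not $p$-free has a finite extension which admits a cyclic extension of degree $p$: take the fixed field of an element of order $p$ in a finite Galois group.

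In characteristic $p$, the set $\wp(F)=\{x^p-x : x \in F\}$ is an additive subgroup of $F$. It is proper exactly when $F$ has a cyclic extension of degree $p$. If $F$ is henselian, then $\mm \subseteq \wp(F)$ by Hensel's lemma.

A finite extension of a field is interpretable in it with parameters. The same is true for henselian valued fields, since an element of the extension lies in the valuation ring exactly when its characteristic polynomial has coefficients in $\Oo$.

\myparagraph{The standard decomposition}
Let $(K,v)$ have characteristic $0$ and residue characteristic $p$. Let $\Delta_0$ be the smallest convex subgroup of $vK$ containing $v(p)$, and let $\Delta_p$ be the largest one not containing $v(p)$. Let $v_0$ and $v_p$ be the corresponding coarsenings of $v$.

The field $Kv_0$ has characteristic $0$, and is called the \emph{core field}. On it $v_p$ induces a valuation with archimedean value group $\Delta_0/\Delta_p$, whose residue field $Kv_p$ has characteristic $p$. On $Kv_p$, in turn, $v$ induces a valuation with value group $\Delta_p$. If $v$ is henselian then so are all these valuations.

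We call $(K,v)$ \emph{finitely ramified} if $\Delta_0/\Delta_p$ is cyclic, and \emph{infinitely ramified} otherwise. When $v$ has rank one, the core field is $K$ and these words have their usual meaning.

\begin{theorem}[{\cite[Theorem 1.13]{ankuh}}] \label{thm:sat}
If $(K,v)$ is $\aleph_1$-saturated, then the core field is maximal for the valuation induced by $v_p$, and hence defectless. Moreover $\Delta_0/\Delta_p$ is isomorphic to $\mathbb{Z}$ or to $\mathbb{R}$.
\end{theorem}

\myparagraph{NIP valued fields}
A structure is NIP if every definable family of sets has finite VC dimension. A valued field of residue characteristic $p$ is \emph{Kaplansky} if its value group is $p$-divisible and its residue field is $p$-free. We need one direction of the classification of Anscombe and Jahnke.

\begin{theorem}[\cite{aj}] \label{thm:aj}
A henselian valued field $(K,v)$ with NIP residue field is NIP if $Kv$ has characteristic $0$. If $Kv$ has characteristic $p$, it is NIP in each of the following cases.
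\begin{enumerate}
\item $K$ has characteristic $p$, and $v$ is trivial or defectless Kaplansky.
\item $K$ has characteristic $0$ and is finitely ramified, and the valuation induced by $v$ on $Kv_p$ is trivial or defectless Kaplansky.
\item $K$ has characteristic $0$, and the valuation induced by $v$ on $Kv_0$ is defectless Kaplansky.
\end{enumerate}
\end{theorem}

\myparagraph{Defining the valuation}
The next result is used only to pass from valued fields to pure fields.

\begin{theorem}[\cite{jkoe}] \label{thm:defval}
Let $K$ be a field of characteristic $0$ that contains a primitive $p^{th}$ root of unity, has a cyclic extension of degree $p$, and admits a nontrivial henselian valuation $v$. The canonical $p$-henselian valuation of $K$ is nontrivial and comparable with $v$. It is definable in the language of rings, except possibly when $p=2$ and its residue field is Euclidean.
\end{theorem}

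\section{Iterated power sets in fields of positive characteristic} \label{sec:charp}

Our first goal is:

\begin{theorem} \label{thm:charp}
An infinite field of characteristic $p$ that is not $p$-free carries power sets.
\end{theorem}

The proof needs a way of defining spans. Let $F$ have characteristic $p$, and write $\gen{Z}$ for the $\Fp$-span of a set $Z \subseteq F$.

Let $V \subseteq F$ be an additive subgroup of order $q=p^n$ whose elements are $q^{th}$ powers of elements of a subring $R$. The polynomial $L_V(T)=\prod_{u \in V}(T-u)$ is additive \cite{ore}, and its coefficients are $q^{th}$ powers of elements of $R$. So we may write
\[
L_V(T)=\sum_{j=0}^n \beta_j^{\,q}\, T^{p^j} \quad (\beta_j \in R),
\qquad \text{and set} \qquad
A_V(\zeta)=\sum_{j=0}^n (\beta_j \zeta)^{q/p^j}.
\]

\begin{lemma} \label{lem:adjoint}
For all $\zeta, y \in F$ we have $A_V(\zeta)\,y \equiv \zeta^q L_V(y) \pmod{\wp(F)}$.
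\end{lemma}

\begin{proof}
Every element is congruent to its $p^{th}$ power modulo $\wp(F)$. The $(p^j)^{th}$ power of $(\beta_j\zeta)^{q/p^j}y$ is $\zeta^q\beta_j^{\,q}y^{p^j}$. Sum over $j$.
\end{proof}

For $Z \subseteq F$, consider the double annihilator
\[
\cl(Z)=\{y \in F : \forall a\ (aZ \subseteq \wp(F) \rightarrow ay \in \wp(F))\}.
\]
It is first-order definable from a predicate for $Z$.

\begin{lemma} \label{lem:span}
If $F$ is perfect and $\wp(F) \neq F$, then $\cl(Z)=\gen{Z}$ for every finite $Z$.
\end{lemma}

\begin{proof}
Put $V=\gen{Z}$ and $q=|V|$. The set $\cl(Z)$ is a group containing $Z$, so it contains $V$. Suppose $y \notin V$, so that $L_V(y) \neq 0$. Pick $e \notin \wp(F)$, and use perfectness to find $\zeta$ with $\zeta^q L_V(y)=e$. By Lemma \ref{lem:adjoint}, the element $a=A_V(\zeta)$ satisfies $aV \subseteq \wp(F)$ and $ay \notin \wp(F)$.
\end{proof}

The other ingredient is the inversion step of \cite{bh}, in a form that needs no transcendental parameter.

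\begin{lemma} \label{lem:invert}
Let $X \subseteq F$ be finite. For all but finitely many $s \in F$, the family $(1/(1-sx))_{x \in X}$ is defined and linearly independent over $\Fp$.
\end{lemma}

\begin{proof}
The rational functions $1/(1-Sx)=\sum_j x^jS^j$, for $x \in X$, are linearly independent by Vandermonde's determinant. There are finitely many nontrivial $\Fp$-combinations of them, and each has finitely many zeros and poles.
\end{proof}

\myparagraph{The construction}
Suppose $F$ is infinite, and fix $k$. Start with $X_0=\{1\}$. Given a finite set $X_i$ with $i<k$, choose $s_i$ as in Lemma \ref{lem:invert}, and put
\[
\iota_i(x)=\frac{1}{1-s_ix}, \qquad Y_i=\iota_i(X_i), \qquad
X_{i+1}=\Big\{\sum_{y \in Y} y \ :\ Y \subseteq Y_i\Big\}.
\]
Say that $x \in X_i$ is a \emph{member} of $\sum_{y \in Y}y$ if $\iota_i(x) \in Y$. By linear independence this is well defined, and it identifies $X_{i+1}$ with the power set of $X_i$. So the sets $X_0,\ldots,X_k$ form a copy of $\TT_k$.

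Each level can be recovered from the previous one using spans. We have $z \in X_{i+1}$ if and only if
\begin{equation} \label{eq:level}
z \in \gen{Y_i} \ \wedge\ \forall y \in Y_i\ \big(z \in \gen{Y_i \setminus \{y\}} \ \vee\ z-y \in \gen{Y_i \setminus\{y\}}\big),
\end{equation}
and $x \in X_i$ is a member of $z \in X_{i+1}$ if and only if
\begin{equation} \label{eq:member}
z \notin \gen{Y_i \setminus \{\iota_i(x)\}}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:charp}]
If $F$ is imperfect, take $\tau \notin F^p$. The map $(x,y) \mapsto x^p+\tau y^p$ is injective, and Proposition \ref{prop:pair} in the appendix applies.

If $F$ is perfect, we may replace it by a finite extension and assume that $\wp(F) \neq F$. By Lemma \ref{lem:span} we can write $\cl$ in place of the span in \eqref{eq:level} and \eqref{eq:member}. This defines all the levels and membership relations from the parameters $s_0,\ldots,s_{k-1}$. The formulas for level $i+1$ are obtained by substituting the formula for level $i$ into fixed templates. Hence they can be written down in time $2^{O(k)}$.
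\end{proof}

\begin{example}
Let $F$ be the perfect hull of $\overline{\mathbb{F}}_p((t))$. The polynomial $X^p-X-t^{-1}$ is separable and irreducible over $\overline{\mathbb{F}}_p((t))$, so it has no root in $F$, and the theorem applies. Here $F/\wp(F)$ is infinite, whereas for a pseudo-finite field it has order $p$.
\end{example}

Any finite set could have served as $X_0$. Thus the theorem of \cite{bh} on iterated power sets over a finite predicate holds in every infinite perfect field of characteristic $p$ with $\wp(F) \neq F$.

\section{Power sets in truncated valuation rings} \label{sec:trunc}

A valued field of mixed characteristic interprets many rings of characteristic $p$, namely the quotients of $\Oo/p\Oo$. These have nilpotents, and the unbounded quantifier over $a$ in the definition of $\cl$ is not available in them. We now show that a bounded quantifier is enough, if we accept a loss of precision at each level.

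\begin{theorem} \label{thm:trunc}
Let $(F,v)$ be a nontrivially valued henselian field of characteristic $p$ with $\wp(F) \neq F$. The class of rings $\Oo/c\Oo$, for $0 \neq c \in \mm$, carries power sets.
\end{theorem}

We keep these hypotheses throughout the section. The value group is arbitrary, and $F$ may be imperfect. Fix $e \in F \setminus \wp(F)$.

In Lemma \ref{lem:span} we found $\zeta$ by extracting a root. The first tool replaces that step, and bounds the size of $\zeta$.

\begin{lemma} \label{lem:descent}
Let $0 \neq t \in \mm$ satisfy $v(te) \geq 0$. For every $n \geq 0$ and every $g$ with $0 \leq v(g) \leq v(t)$, there is $\zeta \in F$ such that
\[
v(\zeta) \geq -2 \cdot 3^n\, v(t) \qquad \text{and} \qquad g\,\zeta^{p^n} \notin \wp(F).
\]
\end{lemma}

\begin{proof}
We use induction on $n$. For $n=0$ take $\zeta=e/g$.

For $n \geq 1$ put $q=p^n$, $N=2\cdot 3^n$ and $\theta=t^{-N}$. If $g\theta^q \notin \wp(F)$, take $\zeta=\theta$. Otherwise write $g\theta^q=b^p-b$. The left side has negative value, so $p\,v(b)=v(g\theta^q)$. Setting $h=b\,\theta^{-q/p}$, we get
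\[
p\,v(h)=v(g), \qquad g=h^p-h\,\theta^{q/p-q}.
\]
In particular $0 \leq v(h) \leq v(t)$. By induction there is $\zeta$ with $v(\zeta) \geq -(N/3)v(t)$ and $h\zeta^{q/p} \notin \wp(F)$. Now
\[
g\zeta^q=(h\zeta^{q/p})^p-h\,\theta^{q/p-q}\zeta^q.
\]
The second term has value at least $qN(1-\frac1p-\frac13)\,v(t)$, which is positive. It therefore lies in $\mm \subseteq \wp(F)$. Hence $g\zeta^q \equiv h\zeta^{q/p} \not\equiv 0$ modulo $\wp(F)$.
\end{proof}

For $0 \neq d \in \mm$, define
\[
H_d=\{b^p-d^{p-1}b : b \in \Oo\}.
\]
We have $d^p\wp(x)=b^p-d^{p-1}b$ for $b=dx$, and $\Oo$ is integrally closed. It follows that
\begin{equation} \label{eq:H}
H_d=\Oo \cap d^p\wp(F) \supseteq d^{p+1}\Oo.
\end{equation}
The bounded double annihilator of $Z \subseteq \Oo$ is
\[
\cl_d(Z)=\{y \in \Oo : \forall a \in \Oo\ (aZ \subseteq H_d \rightarrow ay \in H_d)\}.
\]
It is a group containing $Z$. Since $H_d$ is a group containing the ideal $d^{p+1}\Oo$, we also have
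\begin{equation} \label{eq:thick}
\cl_d(Z+d^{p+1}\Oo)=\cl_d(Z)=\cl_d(\gen{Z}).
\end{equation}

The second tool says that $\cl_d$ computes spans to any prescribed precision.

\begin{lemma} \label{lem:approx}
Let $V$ be an additive group of order $q=p^n$ consisting of $q^{th}$ powers of elements of $\Oo$, and let $0 \neq \eta \in \mm$. If $v(d)$ is large enough, then
\[
V \subseteq \cl_d(V) \subseteq V+\eta\Oo.
\]
\end{lemma}

\begin{proof}
Choose $t \neq 0$ with $v(t) \geq q\,v(\eta)$ and $v(te) \geq 0$. Put $\gamma=2\cdot 3^n v(t)$, and suppose that $v(d) \geq q\gamma$.

Let $y \in \Oo$ lie outside $V+\eta\Oo$. Each factor $y-u$ of $L_V(y)$ has value between $0$ and $v(\eta)$, so $0 \leq v(L_V(y)) \leq v(t)$. Lemma \ref{lem:descent} gives $\zeta$ with $v(\zeta) \geq -\gamma$ and $\zeta^qL_V(y) \notin \wp(F)$.

The coefficients $\beta_j$ lie in $\Oo$, so $v(A_V(\zeta)) \geq -q\gamma$. Thus $a=d^pA_V(\zeta)$ lies in $\Oo$. By Lemma \ref{lem:adjoint} and \eqref{eq:H}, we have $aV \subseteq H_d$ and $ay \notin H_d$. So $y \notin \cl_d(V)$.
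\end{proof}

We can now prove the theorem. The exact construction is carried out first, and the precisions are chosen afterwards, from the top level down.

\begin{proof}[Proof of Theorem \ref{thm:trunc}]
Fix $k$ and let $Q=p^{|T_k|}$. Perform the construction of Section \ref{sec:charp}, choosing each $s_i$ among the $Q^{th}$ powers of elements of $\mm$. There are infinitely many of these, so Lemma \ref{lem:invert} allows it.

The elements $1-s_ix$ are then units, and by induction all the sets $X_i$ and $Y_i$ lie in the ring of $Q^{th}$ powers of elements of $\Oo$. For $Y \subseteq Y_i$, the order of $\gen{Y}$ divides $Q$. Hence Lemma \ref{lem:approx} applies to each of the finitely many groups $\gen{Y}$.

Choose $0 \neq \eta_k \in \mm$ whose value exceeds that of every nonzero element of $\gen{Y_0},\ldots,\gen{Y_{k-1}}$. Given $\eta_{i+1}$, choose $0 \neq d_i \in \eta_{i+1}\Oo$ such that
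\[
\gen{Y} \subseteq \cl_{d_i}(\gen{Y}) \subseteq \gen{Y}+\eta_{i+1}\Oo \qquad \text{for all } Y \subseteq Y_i,
\]
and put $\eta_i=d_i^{\,p+1}$. Then $v(\eta_0) \geq \cdots \geq v(\eta_k)$. So distinct elements of $\gen{Y_i}$ are incongruent modulo every $\eta_j$.

For $Z \subseteq \Oo$ let $S_i(Z)=\cl_{d_i}(Z)+\eta_{i+1}\Oo$. By \eqref{eq:thick},
\begin{equation} \label{eq:S}
S_i(Y+\eta_i\Oo)=\gen{Y}+\eta_{i+1}\Oo \qquad \text{for all } Y \subseteq Y_i.
\end{equation}

We define $\tilde X_i=X_i+\eta_i\Oo$ by induction on $i$. The set $\tilde X_0$ is $1+\eta_0\Oo$. The map $\iota_i$ is defined on all of $\Oo$ and preserves congruence modulo $\eta_i$. So from $\tilde X_i$ we can define
\[
\tilde Y_i=\iota_i(\tilde X_i)+\eta_i\Oo=Y_i+\eta_i\Oo.
\]
If $\tilde y \in \tilde Y_i$ is congruent to $y \in Y_i$ modulo $\eta_i$, then $\tilde Y_i \setminus (\tilde y+\eta_i\Oo)$ equals $(Y_i \setminus \{y\})+\eta_i\Oo$.

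Now modify \eqref{eq:level} and \eqref{eq:member} in three ways. Replace $Y_i$ by $\tilde Y_i$, replace the removal of a point by the removal of its class modulo $\eta_i$, and replace the span by $S_i$. We use \eqref{eq:S}, and the fact that $\gen{Y_i}$ injects into $\Oo/\eta_{i+1}\Oo$. They show that the first formula defines $\tilde X_{i+1}$, and that the second defines membership on representatives. Thus the sets $\tilde X_i$, each taken modulo $\eta_i$, interpret $\TT_k$.

In these formulas every quantifier ranges over $\Oo$. Every set involved, including each $H_{d_i}$, is a union of classes modulo $\eta_0$. So the formulas can be read in the ring $\Oo/\eta_0\Oo$, with the images of the $s_i$, $d_i$ and $\eta_i$ as parameters. As before, they arise by iterating fixed templates.
\end{proof}

\section{Lower bounds in mixed characteristic} \label{sec:mixed}

We can now state the main theorem.

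\begin{theorem} \label{thm:main}
Let $(K,v)$ be an infinite henselian valued field of residue characteristic $p$. Then $(K,v)$ is hereditarily \tower-hard, unless one of the following holds.
\begin{enumerate}
\item $K$ has characteristic $p$ and is $p$-free.
\item $K$ has characteristic $0$ and is finitely ramified, and $Kv_p$ is finite or $p$-free.
\item $K$ has characteristic $0$, and its core field is $p$-free.
\end{enumerate}
\end{theorem}

The substantial case is that of infinite ramification, where we prove something more precise.

\begin{theorem} \label{thm:modp}
Let $(K,v)$ be an infinitely ramified henselian field of characteristic $0$ and residue characteristic $p$. If its core field has a cyclic extension of degree $p$, then the ring $\Oo/p\Oo$ carries power sets.
\end{theorem}

\begin{proof}
We first show that $(K,v)$ may be assumed $\aleph_1$-saturated. Let $K^*$ be an $\aleph_1$-saturated elementary extension. Its coarsenings $v_0$ and $v_p$ restrict to those of $K$, so it is infinitely ramified.

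Take a monic polynomial over $Kv_0$ that defines a cyclic extension of degree $p$, and lift it to a monic polynomial $f$ over the valuation ring of $v_0$. Then $f$ is irreducible over $K$, and hence over $K^*$. Its reduction is separable, so by Hensel's lemma the reduction stays irreducible over $K^*v_0$. Thus $K^*v_0$ has a cyclic extension of degree $p$. By Proposition \ref{prop:hard} we may replace $K$ by $K^*$.

Let $F=Kv_p$, with the henselian valuation $\bar v$ induced by $v$, and let $\Oo_F$ be its valuation ring. By Theorem \ref{thm:sat} we have $\Delta_0/\Delta_p \cong \mathbb{R}$. So for each $n$ there is a positive $\gamma \in \Delta_0 \setminus \Delta_p$ with $n\gamma<v(p)$. Saturation then gives $\Delta_p \neq 0$, so that $\bar v$ is nontrivial.

\medskip
\emph{Claim.} $\wp(F) \neq F$.
\medskip

For the valuation induced by $v_p$, the core field is defectless with divisible value group. Hence its cyclic extension of degree $p$ gives a normal extension of $F$ of degree $p$. If this extension is separable, we are done.

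Otherwise $F$ is imperfect. Choose $\tau \in \Oo$ whose image $\bar\tau \in \Oo_F$ is not a $p^{th}$ power. Then $v(\tau-b^p) \in \Delta_p$ for all $b \in \Oo$. Consider the following conditions on an element $\delta>0$ of the value group:
\[
\forall b \in \Oo\ \ v(\tau-b^p)<\delta, \qquad\qquad n\delta<v(p) \quad (n=1,2,\ldots).
\]
Any finitely many of them are satisfied by one of the elements $\gamma$ above. By saturation some $\delta$ satisfies them all, and this $\delta$ lies in $\Delta_p$.

Take $d \in F$ with $\bar v(d)=\delta$. If $\bar\tau/d^p$ were in $\wp(F)$, then by \eqref{eq:H} we would have $\bar\tau=b^p-d^{p-1}b$ for some $b \in \Oo_F$. This gives $\bar v(\bar\tau-b^p) \geq \delta$, and lifting $b$ to $\Oo$ contradicts the choice of $\delta$. The claim is proved.

\medskip

By Theorem \ref{thm:trunc}, the class of rings $\Oo_F/\bar c\,\Oo_F$ with $\bar c$ a nonzero nonunit carries power sets. Lift $\bar c$ to $c \in \Oo$. The kernel of $\Oo \to \Oo_F$ consists of the elements whose value lies above $\Delta_p$. It contains $p$, and is contained in $c\Oo$. Therefore
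\[
\Oo_F/\bar c\,\Oo_F \ \cong\ \Oo/c\Oo \ \cong\ (\Oo/p\Oo)/(c).
\]
These rings are interpreted in $\Oo/p\Oo$ by a single list of formulas, with parameter $c$.
\end{proof}

Note that the field $F$ itself need not be interpretable in $K$, since $\Delta_p$ is not definable. This is why Theorem \ref{thm:charp} was not enough.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume that none of the three conditions holds. By Proposition \ref{prop:hard} it suffices to show that $(K,v)$ carries power sets. In characteristic $p$ this is Theorem \ref{thm:charp}, so suppose that $K$ has characteristic $0$.

Suppose first that $K$ is finitely ramified, and let $v(p)$ map to $m$ times the positive generator of $\Delta_0/\Delta_p$. Then $\Delta_p=\{\gamma : (m+1)|\gamma|<v(p)\}$ is definable. So $Kv_p$ is interpretable. It is infinite and not $p$-free, and Theorem \ref{thm:charp} applies to it.

Now suppose that $K$ is infinitely ramified. The core field is not $p$-free, so it has a finite extension $C$ that admits a cyclic extension of degree $p$. Let $K'$ be the finite extension of $K$ that is unramified for $v_0$ and has residue field $C$. It is henselian, infinitely ramified, and interpretable in $(K,v)$, and its core field is $C$. Apply Theorem \ref{thm:modp} to $K'$.
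\end{proof}

\section{Consequences for extensions of $\Qp$ and connections to NIP} \label{sec:cons}

\subsection{Algebraic extensions of $\Qp$}
For these fields the valuation can be dropped from the language.

\begin{corollary} \label{cor:alg}
An infinitely ramified algebraic extension $K$ of $\Qp$ that is not $p$-free is hereditarily \tower-hard as a pure field.
\end{corollary}

\begin{proof}
Pass to a finite extension with a cyclic extension of degree $p$, and then adjoin $\zeta_p$. The second step has degree prime to $p$, so the resulting field $K'$ still has a cyclic extension of degree $p$.

The valuation $v$ of $K'$ has rank one, and its residue field is algebraic over $\Fp$. So $v$ is the only nontrivial valuation comparable with $v$. By Theorem \ref{thm:defval} it is definable in the field $K'$. Thus $\Oo_{K'}/p\Oo_{K'}$ is interpretable in the pure field $K$, and Theorem \ref{thm:modp} applies.
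\end{proof}

In particular this covers $\Qp(p^{1/p^\infty})$, which has an unramified extension of degree $p$. For Galois extensions we obtain the classification promised in the introduction.

\begin{theorem} \label{thm:galois}
Let $K$ be an infinitely ramified Galois extension of $\Qp$. If $K$ is algebraically closed, its theory as a field is decidable in elementary time. Otherwise $K$ is hereditarily \tower-hard.
\end{theorem}

\begin{proof}
The first statement is in \cite{heintz}. For the second, by Corollary \ref{cor:alg} it suffices to show that if $K$ is $p$-free then it is algebraically closed.

Let $G$ be the absolute Galois group of $\Qp$, let $P$ be the wild inertia subgroup, and let $N$ be the subgroup fixing $K$. Both $N$ and $P$ are normal. Since $P$ is pro-$p$ and $N$ has order prime to $p$, they intersect trivially, and so they commute.

Let $L$ be a finite Galois extension of $\Qp$, with absolute Galois group $G_L$. By local class field theory \cite{serre}, the reciprocity map is a $G$-equivariant isomorphism from $1+\mm_L$ onto the image of $P \cap G_L$ in $G_L^{ab}$. So $N$ fixes $1+\mm_L$ pointwise, and hence fixes $L$. As $L$ was arbitrary, $N$ is trivial.
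\end{proof}

Thus there is no elementary decision procedure for $\Qp^{ab}$, for $\Qp(\zeta_{p^\infty})$, or for the maximal tamely ramified extension of $\Qp$. The same bound applies to families of local fields, even when the residue field is fixed.

\begin{corollary}
A class of finite extensions of $\Qp$ of unbounded degree is hereditarily \tower-hard, as a class of valued fields. So is the class of finite rings $\Fp[t]/(t^n)$.
\end{corollary}

\begin{proof}
Take an ultraproduct $(K,v)$ along which the degrees tend to infinity. It satisfies every sentence true in the class, so it suffices to show that it carries power sets. Its residue field is finite or pseudo-finite, and so has a cyclic extension of degree $p$.

If the ramification indices are bounded along the ultrafilter, the residue field is infinite and Theorem \ref{thm:charp} applies. Otherwise $K$ is infinitely ramified. The cyclic extension lifts to the core field, and Theorem \ref{thm:modp} applies.

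The last statement is Theorem \ref{thm:trunc} for $F=\Fp((t))$.
\end{proof}

\subsection{Perfectoid fields and tame fields}
A perfectoid field is henselian, with a non-discrete valuation of rank one. So Theorem \ref{thm:main} gives:

\begin{corollary}
Every perfectoid field of residue characteristic $p$ that is not $p$-free is hereditarily \tower-hard as a valued field.
\end{corollary}

For $K=\Qp(\zeta_{p^\infty})$ and $K=\Qp(p^{1/p^\infty})$, Kartas \cite{kartas} proved that the existential theory of $\Oo/p\Oo$ is decidable. Theorem \ref{thm:modp} shows that the full theory of this ring is already \tower-hard.

For tame fields of positive characteristic, the theory of the field is determined by the theories of the residue field and the value group \cite{kuhlmann}. That reduction cannot be made efficient.

\begin{corollary}
The decidable field $\Fp((t^{\mathbb{Q}}))$ is hereditarily \tower-hard. No elementary-time algorithm decides its theory, even with oracles for the theories of its residue field and value group.
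\end{corollary}

\begin{proof}
The field has an unramified extension of degree $p$, so Theorem \ref{thm:charp} applies. The oracles do not help, since the theories of $\Fp$ and of $(\mathbb{Q},+,<)$ are elementary \cite{fr}.
\end{proof}

\subsection{NIP and complexity}
In general the independence property does not force high complexity: the random graph has it, and has an elementary theory. Independence that is created by a henselian valuation behaves differently.

\begin{theorem}
A henselian valued field with NIP residue field is NIP or hereditarily \tower-hard.
\end{theorem}

\begin{proof}
Suppose $(K,v)$ is not hereditarily \tower-hard. If $K$ is finite, or the residue characteristic is $0$, then $(K,v)$ is NIP by Theorem \ref{thm:aj}. Otherwise one of the three conditions of Theorem \ref{thm:main} holds, with $p$ the residue characteristic.

A $p$-free henselian field of residue characteristic $p$ is defectless Kaplansky. Indeed, the defect of a finite extension is a power of $p$ dividing the degree. A value not divisible by $p$ would give an extension of degree $p$. And every finite extension of the residue field lifts to an extension of the same degree.

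A finite field has only the trivial valuation. So each condition of Theorem \ref{thm:main} implies the condition with the same number in Theorem \ref{thm:aj}.
\end{proof}

\section{Discussion and open issues} \label{sec:conc}

We set out to determine whether the infinitely ramified fields of $p$-adic number theory could have elementary decision procedures. The mechanism found in \cite{bh} for pseudo-finite fields turns out to need very little. It is present in:
\begin{itemize}
\item every infinite perfect field of characteristic $p$ with an Artin--Schreier extension;
\item every infinitely ramified henselian field of mixed characteristic whose core field is not $p$-free, where it operates on balls.
\end{itemize}

Several questions remain. The first concerns the exceptions in Theorem \ref{thm:main}. Some exceptions are unavoidable, since algebraically closed fields are elementary. But we have not shown that every exceptional field is elementary relative to its residue field and value group. Such a result would extend the classification in Theorem \ref{thm:galois} to all henselian fields of residue characteristic $p$.

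The second concerns matching upper bounds. We expect that $\Fp((t^{\mathbb{Q}}))$ can be decided in time $\tow(e(n))$ for an elementary $e$. An effective form of the elimination results in \cite{ab} would be a natural route.

The third concerns $p$-free fields of characteristic $p$. Our pairing is trivial there. We do not know, for example, whether a perfect pseudo-algebraically closed field with absolute Galois group $\mathbb{Z}_\ell$, for $\ell \neq p$, can carry power sets.

Finally, each level of our construction uses further alternations of quantifiers. The method therefore gives no non-elementary bound for existential sentences, or for any fixed number of alternations.

\begin{thebibliography}{99}

\bibitem{ak} J.~Ax and S.~Kochen, ``Diophantine problems over local fields II,'' \emph{Amer. J. Math.}, vol.~87, 1965.

\bibitem{ershov} Yu.~L. Ershov, ``On the elementary theory of maximal normed fields,'' \emph{Dokl. Akad. Nauk SSSR}, vol.~165, 1965.

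\bibitem{bpr} S.~Basu, R.~Pollack, and M.-F. Roy, \emph{Algorithms in Real Algebraic Geometry}. Springer, 2006.

\bibitem{heintz} J.~Heintz, ``Definability and fast quantifier elimination in algebraically closed fields,'' \emph{Theor. Comput. Sci.}, vol.~24, 1983.

\bibitem{macintyre} A.~Macintyre, ``Twenty years of $p$-adic model theory,'' in \emph{Logic Colloquium '84}. North-Holland, 1986.

\bibitem{kartas} K.~Kartas, ``Decidability via the tilting correspondence,'' \emph{Algebra \& Number Theory}, vol.~18, no.~2, 2024.

\bibitem{jk} F.~Jahnke and K.~Kartas, ``Beyond the Fontaine--Wintenberger theorem,'' arXiv:2304.05881.

\bibitem{kuhlmann} F.-V. Kuhlmann, ``The algebra and model theory of tame valued fields,'' \emph{J. Reine Angew. Math.}, vol.~719, 2016.

\bibitem{ab} S.~Anscombe and B.~Boissonneau, ``Elimination results for tame fields with finite residue fields,'' arXiv:2604.26129, 2026.

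\bibitem{fischerrabin} M.~J. Fischer and M.~O. Rabin, ``Super-exponential complexity of Presburger arithmetic,'' in \emph{Complexity of Computation}. AMS, 1974.

\bibitem{fr} J.~Ferrante and C.~W. Rackoff, \emph{The Computational Complexity of Logical Theories}, Lecture Notes in Mathematics 718. Springer, 1979.

\bibitem{bh} M.~Benedikt and E.~Hrushovski, ``Embedded finite models beyond restricted quantifier collapse,'' in \emph{LICS}, 2023.

\bibitem{ch} K.~J. Compton and C.~W. Henson, ``A uniform method for proving lower bounds on the computational complexity of logical theories,'' \emph{Ann. Pure Appl. Logic}, vol.~48, 1990.

\bibitem{aj} S.~Anscombe and F.~Jahnke, ``Characterizing NIP henselian fields,'' \emph{J. London Math. Soc.}, vol.~109, 2024.

\bibitem{ore} O.~Ore, ``On a special class of polynomials,'' \emph{Trans. Amer. Math. Soc.}, vol.~35, 1933.

\bibitem{ksw} I.~Kaplan, T.~Scanlon, and F.~O. Wagner, ``Artin--Schreier extensions in NIP and simple fields,'' \emph{Israel J. Math.}, vol.~185, 2011.

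\bibitem{boissonneau} B.~Boissonneau, ``Artin--Schreier extensions and combinatorial complexity in henselian valued fields,'' \emph{J. Symb. Log.}, 2024.

\bibitem{ankuh} S.~Anscombe and F.-V. Kuhlmann, ``Notes on extremal and tame valued fields,'' \emph{J. Symb. Log.}, vol.~81, 2016.

\bibitem{schmitz} S.~Schmitz, ``Complexity hierarchies beyond Elementary,'' \emph{ACM Trans. Comput. Theory}, vol.~8, 2016.

\bibitem{statman} R.~Statman, ``The typed $\lambda$-calculus is not elementary recursive,'' \emph{Theor. Comput. Sci.}, vol.~9, 1979.

\bibitem{chhm} D.~Chistikov, C.~Haase, Z.~Hadizadeh, and A.~Mansutti, ``Higher-order quantified Boolean satisfiability,'' in \emph{MFCS}, 2022.

\bibitem{ep} A.~J. Engler and A.~Prestel, \emph{Valued Fields}. Springer, 2005.

\bibitem{jkoe} F.~Jahnke and J.~Koenigsmann, ``Uniformly defining $p$-henselian valuations,'' \emph{Ann. Pure Appl. Logic}, vol.~166, 2015.

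\bibitem{serre} J.-P. Serre, \emph{Local Fields}. Springer, 1979.

\end{thebibliography}

\appendix

\section{Pairing functions and the imperfect case of Theorem \ref{thm:charp}}

In the body we deferred the case of imperfect fields. The argument is essentially that of Ferrante and Rackoff \cite{fr}. We include it in the form that we used.

\begin{proposition} \label{prop:pair}
Let $M$ be an infinite structure with an injective map $\pi : M^2 \to M$ that is definable with parameters. Then $M$ carries power sets.
\end{proposition}

\begin{proof}
Name two distinct elements $0$ and $1$. Let $\lambda_0$ and $\lambda_1$ be the partial functions sending $\pi(a,b)$ to $a$ and to $b$.

We interpret, by induction on $i$, a linearly ordered copy $X_i$ of $T_i$ and a partial function $D_i : M \times X_i \to M$. We maintain the property that every map from $X_i$ to $M$ has the form $D_i(w,\cdot)$ for some $w$. To begin, let $X_0$ be a point and let $D_0(w,x)=w$.

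Let $X_{i+1}$ be the set of $z$ such that $D_i(z,\cdot)$ is a total map to $\{0,1\}$, where two elements are identified if they give the same map. This is a copy of the power set of $X_i$, and we order it lexicographically. If $z$ has bits $z_1,\ldots,z_N$, listed in the order of $X_i$, put
\[
D_{i+1}(w,z)=\lambda_{z_N}(\cdots\lambda_{z_1}(w)\cdots).
\]
This function is definable, because the $N$ intermediate values form a map from $X_i$ to $M$, and $D_i$ lets us quantify over such maps.

Given a map from $\{0,1\}^N$ to $M$, place its values at the leaves of a complete binary tree and evaluate the tree using $\pi$. The value $w$ at the root represents the map. Each level is again obtained from the previous one by fixed templates.
\end{proof}

\end{document}
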